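\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{hair_theorem}{Short Hair Theorem~\ref{theorem:short_hair}}
\newtheorem*{circle_theorem}{Universal Circle Theorem~\ref{theorem:circle}}
\newtheorem*{half_theorem}{Half Zipper Theorem~\ref{theorem:half}}
\newtheorem*{flow_theorem}{Flow Theorem~\ref{theorem:flow}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
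\newcommand\HH{\mathbb H}
\newcommand\DD{\mathbb D}
\newcommand\RR{\mathcal R}
\newcommand\NN{\mathcal N}
\newcommand\TT{\mathcal T}
\newcommand\Su{S^1_{\textnormal{univ}}}

\begin{document}

\title{Half a Zipper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A zipper for a closed hyperbolic 3-manifold $M$ consists of two disjoint path-connected
$\pi_1(M)$-invariant subsets of the sphere at infinity. Calegari and Loukidou proved that a zipper
determines a universal circle, and later that it comes from a pseudo-Anosov flow without perfect
fits. We show that one of the two subsets is superfluous: every nonempty invariant path-connected
set containing no Jordan curve is half of a zipper. More generally, a single {\em invariant tree}
in the sphere gives a universal circle with two laminations, an equivariant sphere-filling curve,
and a quasigeodesic pseudo-Anosov flow, which is now allowed to have perfect fits. The circle and
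the curve exist also when $M$ has cusps, although such an $M$ never has a zipper.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed hyperbolic 3-manifold with fundamental group $G$. Calegari and Loukidou
\cite{CL1} call two disjoint, nonempty, path-connected, $G$-invariant subsets of $S^2_\infty$ a
{\em zipper}. Each half of a zipper is dense, so the other half cannot contain a Jordan curve, and
both halves are trees. The main theorem of \cite{CL1} collates the ends of the two trees into one
{\em universal circle}, on which $G$ acts faithfully and preserves two laminations.

Does the second half do anything besides keeping loops out of the first? Given just one tree, we
could cut the sphere along it and look for the other tree in what is left. The danger is that the
first tree might have infinitely many long thin branches, packed so tightly that what is left is
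too wild to be of use. We show that the action of $G$ makes this impossible. Thus one tree is
enough to produce the other, together with the circle, a sphere-filling curve and a flow.

\subsection{Trees}

Our hypothesis is weaker than the absence of Jordan curves. An {\em invariant tree} is an
increasing union of finite trees in $S^2_\infty$ such that every translate of one of them is
contained in another. The union itself may contain Jordan curves, because an infinite ray may
converge to a point that already belongs to the tree. This is what happens at a perfect fit, and
at a cusp. No zipper can describe either situation.

\subsection{Zippers and wheels}

The strongest earlier result is \cite[Theorem~6.32]{CL2}. For closed $M$ it puts minimal zippers
in bijection with pseudo-Anosov flows without perfect fits, and with the equivariant sphere-filling
curves called CaTherine wheels. Its proof starts from both trees, and uses Kim's analysis of their
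fixed points \cite{Kim}. Calegari and Gwynne \cite{CG}, working without a group, build a CaTherine
wheel from a single tree, but they must {\em assume} that the tree has {\em short hair}, i.e.\/
that only small pieces remain when a large finite subtree is removed. For cusped manifolds,
equivariant sphere-filling curves are known to arise from fibrations \cite{Bowditch} and from
veering triangulations \cite{MSS}.

The new point in this paper is that short hair is automatic for one invariant tree. Our proof of
this is independent of \cite{CL2} and \cite{Kim}. Once it is known, we construct the circle in the
spirit of \cite{CL1,CG}, and the flow by methods of Frankel--Landry \cite{FL} and
Calegari--Loukidou \cite{CL2}.

\subsection{Statement of Results}

In \S~\ref{section:trees} we define invariant trees, and show that each contains a {\em minimal}
one. In \S~\ref{section:horseshoes} we show that a minimal tree is covered by {\em horseshoes},
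which are arcs containing two disjoint translates of themselves. Each horseshoe extends to Jordan
curves that obstruct long branches, and in \S~\ref{section:hair} we deduce the

\begin{hair_theorem}
Let $M$ be a hyperbolic 3-manifold of finite volume, and let $Z$ be a minimal invariant tree. For
every $\epsilon>0$ there is a finite subtree $K$ such that every segment of $Z$ disjoint from $K$
has diameter less than $\epsilon$.
\end{hair_theorem}

In \S~\ref{section:circle} we cut the sphere along $Z$. The outcome is the following strengthening
of the main theorem of \cite{CL1}.

\begin{circle_theorem}
Let $M$ be a hyperbolic 3-manifold of finite volume, and let $Z$ be a minimal invariant tree. Then
$Z$ canonically determines
\begin{enumerate}
\item{a circle $\Su$ with a faithful, minimal, orientation-preserving action of $G$;}
\item{two nonempty invariant laminations $\Lambda^\pm$ with no leaf in common;}
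\item{a continuous equivariant surjection $c:\Su\to S^2_\infty$ which identifies the endpoints of
each leaf, and takes the set of endpoints of $\Lambda^+$ onto $Z$; and}
\item{an invariant path-connected set $Z^-$ such that $(Z,Z^-)$ is a P-zipper.}
\end{enumerate}
\end{circle_theorem}

Here P-zippers are the generalization of zippers from \cite{CL1} in which the two halves may touch
but not cross. The simplest case of the theorem gives the

\begin{half_theorem}
Let $M$ be a closed hyperbolic 3-manifold, and let $W\subset S^2_\infty$ be nonempty,
path-connected and $G$-invariant. Then $W$ is half of a zipper if and only if it contains no Jordan
curve. In that case there is a smallest choice for the other half.
\end{half_theorem}

In \S~\ref{section:flows} we prove the

\begin{flow_theorem}
Let $M$ be a closed hyperbolic 3-manifold, and let $Z$ be a minimal invariant tree. There is a
quasigeodesic pseudo-Anosov flow on $M$ whose lifted orbits have $Z$ as their set of forward
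endpoints and $Z^-$ as their set of backward endpoints. It has perfect fits if and only if $Z$
contains a Jordan curve.
\end{flow_theorem}

It is conjectured in \cite{CL1} that {\em every} P-zipper has a sphere-filling curve, and that
every minimal one comes from a flow. We do not prove these conjectures in general. Our arguments
need one half to be an embedded tree; see \S~\ref{subsection:general}.

\section{Invariant trees}\label{section:trees}

This section sets up the terminology and proves three elementary lemmas.

\subsection{Definition}

From now on $M$ is a complete oriented hyperbolic 3-manifold of finite volume, and $G=\pi_1(M)$. We
use the ball model of $\HH^3$ with center $o$, and write $d$ for the round metric on $S^2_\infty$.
Recall that every orbit in $S^2_\infty$ is dense, that point stabilizers are abelian, and that two
nontrivial elements which share one fixed point have the same fixed points. We write $g^+$ and
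$g^-$ for the attracting and repelling fixed points of $g$, which coincide if $g$ is parabolic.

\begin{definition}[Invariant tree]
A {\em finite tree} is a subspace of $S^2_\infty$ homeomorphic to a finite simplicial tree. An
{\em invariant tree} is the union $Z$ of a given sequence of finite trees
$K_1\subset K_2\subset\cdots$ such that each translate $gK_n$ is contained in some $K_m$.
\end{definition}

A {\em finite subtree} of $Z$ is a closed connected subset of some $K_n$. Two points $x,y\in Z$
are joined by a unique arc that lies in a finite subtree. We call it the {\em segment} $[x,y]$. A
subset of $Z$ is {\em convex} if it contains the segment between any two of its points, and
{\em complete} if its intersection with each $K_n$ is closed. The {\em branches} at $x$ are the
maximal convex subsets of $Z-x$. As in any tree, finitely many pairwise intersecting convex sets
have a common point; we call this the {\em Helly property}.

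The convex hull of an orbit in $Z$ is again an invariant tree. We say that $Z$ is {\em minimal} if
it has no proper nonempty invariant convex subset.

\begin{example}[Sets without Jordan curves]\label{example:no_loops}
Let $W$ be nonempty, invariant and path-connected, and suppose it contains no Jordan curve. Then
any two points of $W$ are joined by a unique arc in $W$, and the arcs joining a finite set of
points make up a finite tree. Exhausting one orbit by finite sets gives an invariant tree in $W$.
\end{example}

\begin{example}[Cusps]
If $M$ has a cusp then it has no zipper. Indeed, one half would omit a parabolic fixed point, which
we may put at $\infty$. This half would be a path-connected subset of $\C$ invariant under a
lattice of translations. It would therefore contain a loop, made of translates of two fixed paths,
that follows the boundary of a huge parallelogram. Such a loop separates the sphere, so it would
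meet the other half.

Nevertheless $M$ may have an invariant tree. Suppose $M$ fibers over the circle. Collapsing the
leaves and complementary regions of the stable lamination turns the ideal circle of the fiber into
a dendrite with a $G$-action. The Cannon--Thurston map factors through this dendrite, and by the
description of its point preimages in \cite{Bowditch} it is injective on the set of cut points. The
convex hull of the orbit of a cut point is an invariant tree.
\end{example}

\subsection{Basic properties}

The first lemma is the analog of the existence of minimal subzippers in \cite{CL1}.

\begin{lemma}[Minimal trees]\label{lemma:minimal}
Every invariant tree contains a minimal one. If $Z$ is minimal, each of its points is interior to
a segment, and there is a finite subtree $K$ such that every segment is covered by finitely many
translates of $K$.
\end{lemma}
\begin{proof}
Fix $v\in Z$, and let $K$ be the convex hull of $v$ and its images under a finite generating set.
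Following paths in the Cayley graph shows that every segment in the convex hull of $Gv$ is covered
by finitely many translates of $K$. Replace $Z$ by this hull, which is all of $Z$ if $Z$ is
minimal.

Every nonempty invariant subset now meets the compact set $K$. By Zorn's lemma there is a set $Z_1$
which is minimal among nonempty complete invariant convex subsets. It is not a point, so the set
$Z_0$ of interior points of segments in $Z_1$ is nonempty, invariant and convex. Let $H\subset Z_0$
be another set with these three properties. Add to $H$ the missing endpoint of each half-open
segment that it contains. The result is complete, invariant and convex, so it is $Z_1$. The added
points are not interior to segments of $Z_1$, so $H=Z_0$. Thus $Z_0$ is a minimal invariant tree.
If $Z$ is minimal then $Z=Z_0$.
\end{proof}

{\em We assume from now on that $Z$ is minimal.} The next two lemmas are familiar in other
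settings; compare \cite{DM} for actions on dendrites.

\begin{lemma}[Flipping]\label{lemma:flip}
For every branch $B$ there is $g\in G$ with $g(Z-B)\subset B$.
\end{lemma}
\begin{proof}
Let $A=Z-B$, a complete convex set. If the lemma fails then the translates of $A$ intersect in
pairs. Enumerate $G$, and let $A_m$ be the intersection of the first $m$ translates, which is
nonempty by the Helly property. By minimality $\bigcap A_m$ is empty.

Fix $v\in Z$, and let $[v,x_m]$ be the shortest segment from $v$ to $A_m$. These segments increase
to a ray $r$. The ray lies in no finite subtree, since otherwise $\lim x_m$ would be in every
$A_m$. Each translate of $A$ contains a tail of $r$, and therefore also a tail of $hr$ for each
$h\in G$. If $r$ and $hr$ had no common tail, any point on the line joining their tails would be in
every translate of $A$. So $r$ and $hr$ have a common tail.

Let $h$ be nontrivial, and choose $x$ far out on $r$, beyond any fixed points of $h$. Replacing $h$
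by $h^{-1}$ if necessary, the points $h^nx$ move outward along $r$, and they do not accumulate
there. So $\bigcup_{n\ge0}h^n[x,hx]$ is a tail of $r$, and $r$ converges in $S^2_\infty$ to a fixed
point of $h$. The limit of $r$ is thus fixed by all of $G$, which is absurd.
\end{proof}

\begin{lemma}[Aligned translates]\label{lemma:aligned}
For every nondegenerate segment $J$ there is $g\in G$ such that for all $N$ the segments
$J,gJ,\dots,g^NJ$ are disjoint, and lie in this order in a single segment.
\end{lemma}
\begin{proof}
Let $J=[a,b]$, and choose branches $B_a$ at $a$ and $B_b$ at $b$ which miss $J$. Let $g_a$ and
$g_b$ flip them as in Lemma~\ref{lemma:flip}. Then $g=g_bg_a$ takes $Z-B_a$ into $B_b$. Hence
$gJ\subset B_b$ and $J\subset gB_a$, which says that $a,b,ga,gb$ are distinct and lie in this order
on a segment. The same is true of their translates by powers of $g$, and the lemma follows.
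\end{proof}

\section{Horseshoes}\label{section:horseshoes}

Here we show that $G$ contracts arcs of $Z$ into themselves, and that such arcs occur everywhere
(Propositions~\ref{proposition:cover} and~\ref{proposition:adjacent}). Levitt's theorem on
non-nesting actions \cite{Levitt} would provide some arc that is mapped properly into itself, but
we need much more than this. The underlying alternative, between an invariant measure and
ping-pong, is analogous to one of Malicet--Militon for Cantor sets \cite{MM}, and the way we find
horseshoes is modeled on the theory of piecewise monotone maps \cite{MZ}.

\subsection{Invariant measures}

We use the following rigidity theorem.

\begin{theorem}[Morgan--Shalen \cite{MS}]\label{theorem:rigid}
If $G$ acts isometrically on an $\R$-tree, and the pointwise stabilizer of every nondegenerate arc
is abelian, then $G$ has a global fixed point.
\end{theorem}

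This is also a consequence of \cite[Theorem~9.5]{BF}, since $G$ does not split over an abelian
subgroup.

\begin{lemma}[No invariant measure]\label{lemma:no_measure}
Let $\mu$ be a $G$-invariant function from segments to $[0,\infty)$ which is additive under
subdivision. Then $\mu=0$.
\end{lemma}
\begin{proof}
The pseudometric $\mu[x,y]$ on $Z$ satisfies the four point condition. Its metric quotient
therefore spans an $\R$-tree $\TT$ with an isometric action of $G$. The map $Z\to\TT$ is
equivariant, and takes each segment into the geodesic between the images of its endpoints.

Suppose a subgroup $H$ fixes an arc of $\TT$ pointwise. Let $p$ be an interior point of the arc,
and let $U$ be a component of $\TT-p$ that meets the arc. Both $U$ and $\TT-U$ are convex and
$H$-invariant. Both meet the image of $Z$, because this image spans $\TT$. Their preimages
partition $Z$ into two nonempty $H$-invariant convex sets. All segments from one of these sets to
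the other pass from the first to the second at the same point. This point is fixed by $H$, so $H$
is abelian.

By Theorem~\ref{theorem:rigid} the orbits in $\TT$ are bounded. By Lemma~\ref{lemma:aligned} every
segment has $\mu(J)=0$.
\end{proof}

\subsection{Horseshoes cover}

\begin{definition}[Horseshoe]
A {\em horseshoe} is a nondegenerate segment whose interior contains two disjoint translates of
the segment. A segment is {\em good} if it lies in the interior of a horseshoe.
\end{definition}

\begin{proposition}[Horseshoes cover]\label{proposition:cover}
Every segment is a finite union of good segments.
\end{proposition}
\begin{proof}
Let $\RR$ be the ring of subsets of $Z$ generated by the segments. Let $\NN$ be the invariant ideal
of those members of $\RR$ that are contained in a finite union of good segments and points. With
$K$ as in Lemma~\ref{lemma:minimal}, it is enough to prove that $K\in\NN$. Suppose not.

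\medskip
{\em Step 1: a paradoxical decomposition.}
Consider finite disjoint unions of copies of members of $\RR$. Call two such unions equivalent if
one is obtained from the other by cutting it into finitely many members of $\RR$, translating the
parts, and adding or discarding members of $\NN$. The equivalence classes form a commutative
monoid. Let $e$ be the class of $K$, and write $u\le u'$ if $u'$ is a sum of $u$ and another
element.

Tarski's theorem \cite[Theorem~9.1]{Wagon} says that either $(n+1)e\le ne$ for some $n\ge1$, or
there is a homomorphism from the monoid to $[0,\infty]$ sending $e$ to $1$. Such a homomorphism
would be finite on each segment, contrary to Lemma~\ref{lemma:no_measure}. So $(n+1)e\le ne$, and
by iteration $2ne\le ne$.

Let $L$ be the disjoint union of $n$ copies of $K$. The last inequality means that, modulo $\NN$,
there are two injections $a,b:L\to L$ with disjoint images, each given on finitely many segments by
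elements of $G$ and changes of copy.

\medskip
{\em Step 2: an expanding measure.}
The finitely additive probability measures on the members of $\RR$ in $L$ that vanish on $\NN$ form
a compact convex set. It is nonempty because $K\notin\NN$. Let $\nu$ be a fixed point of the affine
map $\nu\mapsto\frac12(a_*\nu+b_*\nu)$. Then
$$\nu(wA)=2^{-m}\nu(A)$$
for each $A$ and each word $w$ of length $m$ in $a$ and $b$. For fixed $m$, the $2^m$ sets $wL$ are
disjoint modulo $\NN$ and have total measure $1$. In particular any segment in $L$ can be
subdivided into segments of arbitrarily small measure.

Take $m=2$. We may subdivide $L$ into finitely many edges such that each edge of positive measure
lies in one of the sets $wL$, and $w^{-1}$ is given on this edge by one element of $G$ which takes
it into one copy of $K$. Call the edges of positive measure {\em pieces}.

We claim that every segment $J\subset L$ of positive measure contains a translate of a piece. We
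may assume that $J$ lies in a piece. Then $w^{-1}J$ is a translate of $J$, and is a segment in $L$
of measure $4\nu(J)$. If it contains no piece, all its measure is carried by its intersections with
the first and last edges that it runs along. One of these intersections lies in a piece and has
measure at least $2\nu(J)$, and we repeat the argument with it. The measure cannot double forever,
so the claim follows.

\medskip
{\em Step 3: a horseshoe.}
For pieces $E,E'$ write $E\to E'$ if the interior of $E$ contains a translate of $E'$. This is a
transitive relation on a finite nonempty set, so there is a piece $E$ such that $E\to E'$ implies
$E'\to E$. Subdividing $E$ finely, we find two disjoint segments of positive measure in its
interior. By the claim each contains a translate of a piece, and therefore a translate of $E$. So
$E$ is a horseshoe. But then a translate of $E$ is good, so $E\in\NN$ and $\nu(E)=0$. This is a
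contradiction.
\end{proof}

\subsection{Turns}

A segment might still make a turn that no horseshoe makes. To deal with this, call two distinct
branches at $x$ {\em adjacent} if some horseshoe has $x$ in its interior and meets both of them.
This defines a graph $\Gamma_x$ whose vertices are the branches at $x$.

\begin{proposition}[Turns connect]\label{proposition:adjacent}
Each graph $\Gamma_x$ is connected.
\end{proposition}
\begin{proof}
We use the skeleton construction of Guirardel \cite{Guirardel}. On the set of nondegenerate good
segments, take the equivalence relation generated by overlapping in more than a point. Let $\TT$ be
the bipartite graph whose vertices are the points of $Z$ and the equivalence classes, with a point
joined to a class when it lies on a segment of that class. By
Proposition~\ref{proposition:cover}, $\TT$ is connected.

Fix $x\in Z$. A nondegenerate good segment meets either one branch at $x$ or two adjacent ones, so
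it determines a component of $\Gamma_x$. Overlapping segments determine the same component. In this
way each vertex of $\TT$ other than $x$ determines a component of $\Gamma_x$, and this component is
constant along paths in $\TT-x$. On the other hand, two good segments that contain $x$ and meet the
same branch at $x$ overlap, and any two adjacent branches are met by one good segment. So distinct
neighbors of $x$ in $\TT$ determine distinct components of $\Gamma_x$. Hence no embedded cycle
passes through $x$, and $\TT$ is a tree. Its edge stabilizers fix points of $Z$, so they are
abelian.

Suppose $\Gamma_x$ is disconnected. Choose a segment $J$ through $x$ that meets branches in two
different components, and let $g$ be given by Lemma~\ref{lemma:aligned}. For $0<n<N$ the vertex
$g^nx$ separates $x$ from $g^Nx$ in $\TT$. So the orbit of $x$ is unbounded, contrary to
Theorem~\ref{theorem:rigid}.
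\end{proof}

\section{Short hair}\label{section:hair}

We now prove Theorem~\ref{theorem:short_hair}. Call a sequence of segments {\em escaping} if each
finite subtree meets only finitely many of them. The idea is that an escaping sequence of long
segments can be magnified until its members almost close up into loops, with their two endpoints on
opposite sides of a horseshoe. They must then cross the Jordan curves that extend the horseshoe,
and so they cannot escape after all.

\subsection{Barriers}

\begin{lemma}[Barrier]\label{lemma:barrier}
Let $I$ be a horseshoe. There are Jordan curves $C,C'$ containing $I$, and a finite subtree $F$,
such that every segment which meets both $C$ and $C'$ also meets $F$.
\end{lemma}
\begin{proof}
Let $k_1I$ and $k_2I$ be disjoint translates in the interior of $I$. Then $k_1k_2I$ and $k_2k_1I$
are disjoint, so $k_1$ and $k_2$ do not commute, and have no common fixed point. For large $m$ the
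element $k=k_1^mk_2^m$ takes a small closed disk about $k_1^+$ into its interior, so it is
loxodromic. So is $k'=k_2^mk_1^m$. Take $m$ even, so that $k$ and $k'$ map $I$ into its interior
preserving orientation.

Write $I=[a,b]$. Neither $a$ nor $b$ is fixed by $k$, so the monotone sequences $k^na$ and $k^nb$
both converge to $k^+$. Thus $\bigcap_{n\ge0}k^nI=\{k^+\}$, and in particular $k^-\notin I$. The
increasing union $\ell=\bigcup_{n\ge0}k^{-n}I$ is an embedded line which is convex in $Z$ and
misses $k^-$. Its two tails are made of the backward iterates of $[a,ka]$ and $[kb,b]$. These
segments miss $k^+$, so both tails converge to $k^-$. Hence $C=\ell\cup\{k^-\}$ is a Jordan curve.
Define $\ell'$ and $C'$ in the same way from $k'$.

The attracting points of $k$ and $k'$ lie in $k_1I$ and $k_2I$ respectively, so they are distinct.
Therefore the repelling points are distinct too, and $\ell$ and $\ell'$ have no common tail. The
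interval $\ell\cap\ell'$ must lie in a finite subtree $F$, since otherwise one of its halves would
be a tail of both lines. Enlarge $F$ to contain whichever of the two repelling points belong to
$Z$.

A segment which meets $C$ and $C'$ but not $F$ would meet both $\ell$ and $\ell'$. By the Helly
property it would meet $\ell\cap\ell'\subset F$, a contradiction.
\end{proof}

\subsection{Magnification}

We first approximate circles in $S^2_\infty$ by loops in a Cayley graph.

\begin{lemma}[Chains]\label{lemma:chains}
There is a finite symmetric set $\Sigma\subset G$ containing the identity, with the following
property. Let $\gamma$ be a round circle containing no parabolic fixed point, and let $\delta>0$.
There are points $\xi_0,\dots,\xi_m=\xi_0$ running once around $\gamma$ in steps of size less than
$\delta$, and elements $g_0,\dots,g_m=g_0$ with $g_i^{-1}g_{i+1}\in\Sigma$, such that $g_io$ is
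within Euclidean distance $\delta$ of $\xi_i$.
\end{lemma}
\begin{proof}
Remove from $\HH^3$ an invariant family of open horoballs with disjoint closures, one at each
parabolic point. What remains lies within some hyperbolic distance $R$ of $Go$. Let $\Sigma$
consist of the elements that move $o$ at most $2R+1$.

Only finitely many of the horoballs have Euclidean diameter more than $\delta/4$, and their
closures miss $\gamma$. Push $\gamma$ radially into $\HH^3$ by a tiny amount, so that it still
misses them, and reroute it along the boundary of each smaller horoball that it enters. Sample the
resulting loop at hyperbolic steps of size at most $1$, finely enough, and choose $g_io$ within
distance $R$ of the $i$th sample. The loop can be kept as close to $S^2_\infty$ as we like by
decreasing the push and the threshold $\delta/4$, so this last move is small in the Euclidean
metric.
\end{proof}

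If two paths $\alpha,\beta$ in $S^2_\infty$ each miss the endpoints of the other, we write
$\alpha\cdot\beta$ for their intersection number mod $2$. It is additive, and it vanishes for
disjoint paths. When $\beta$ is a loop it depends only on the endpoints of $\alpha$.

\begin{lemma}[Magnification]\label{lemma:magnify}
Suppose there is an escaping sequence of segments $\alpha_n$ whose endpoints converge to distinct
points $a,b$. Then there are a segment $\sigma$, an interior point $\zeta$ of $\sigma$, an escaping
sequence of segments $\beta_j$, and paths $\lambda_j$ in $S^2_\infty$ joining the endpoints of
$\beta_j$, such that $\lambda_j$ shrinks to $\zeta$ and $\lambda_j\cdot\sigma=1$.
\end{lemma}
\begin{proof}
There are only countably many parabolic points, so some round circle $\gamma$ as in
Lemma~\ref{lemma:chains} separates $a$ from $b$. Choose a small $\theta>0$ such that the
$3\theta$-neighborhood of $\gamma$ is an annulus missing $a$ and $b$. Fix distinct points
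$v_1,v_2\in Z$ and put $r=d(v_1,v_2)/2$. Let $K$ be a finite subtree containing
$\Sigma v_1\cup\Sigma v_2$.

Given $j$, choose $\delta<\theta$ so small that whenever $go$ is within $\delta$ of a point
$\xi\in S^2_\infty$, the set
\begin{equation}\label{equation:small}
g^{-1}\bigl(S^2_\infty-B(\xi,\theta)\bigr)
\end{equation}
has diameter less than $\min(r,1/j)$. Let $g_i$ and $\xi_i$ be given by Lemma~\ref{lemma:chains}.
Choose $w_i\in\{v_1,v_2\}$ with $d(w_i,g_i^{-1}a)\ge r$ and $w_m=w_0$. For $g=g_i$ and $\xi=\xi_i$
the set \eqref{equation:small} contains $g_i^{-1}a$, so it does not contain $w_i$. In other words
the point $z_i=g_iw_i$ lies in $B(\xi_i,\theta)$.

Join $z_i$ to $z_{i+1}$ in two ways: by the spherical geodesic $\tau_i\subset B(\xi_i,2\theta)$,
and by the segment $\sigma_i\subset g_iK$. Choose $n$ so large that $\alpha_n$ misses all the sets
$g_i(K\cup K_j)$, and its endpoints lie on opposite sides of the $2\theta$-neighborhood of
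$\gamma$. The loop $\sum\tau_i$ is homotopic to $\gamma$ in this neighborhood, so
$\sum\alpha_n\cdot\tau_i=1$. Since $\alpha_n$ misses every $\sigma_i$, there is an $i$ with
$$\alpha_n\cdot(\sigma_i+\tau_i)=1.$$
Let $\lambda$ be a path joining the endpoints of $\alpha_n$ in the disk
$S^2_\infty-B(\xi_i,2\theta)$. It misses $\tau_i$, and $\sigma_i+\tau_i$ is a loop, so
$\lambda\cdot\sigma_i=1$.

Now apply $g_i^{-1}$. The segment $\beta_j=g_i^{-1}\alpha_n$ misses $K_j$. The path
$\lambda_j=g_i^{-1}\lambda$ stays within $1/j$ of the point $\zeta_j=g_i^{-1}a$. The segment
$g_i^{-1}\sigma_i$ is $[w_i,sw_{i+1}]$ where $s=g_i^{-1}g_{i+1}\in\Sigma$, and there are finitely
many possibilities for it. Its endpoints are bounded away from $\zeta_j$ independently of $j$,
because
$$d(w_i,\zeta_j)\ge r\quad\text{and}\quad
d(w_{i+1},s^{-1}\zeta_j)=d(w_{i+1},g_{i+1}^{-1}a)\ge r.$$
Pass to a subsequence of $j$ along which this segment is a fixed $\sigma$, and $\zeta_j$ converges
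to a point $\zeta$. Each $\lambda_j$ meets $\sigma$, so $\zeta$ lies on $\sigma$, and it is not an
endpoint.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Short hair]\label{theorem:short_hair}
Let $M$ be a hyperbolic 3-manifold of finite volume, and let $Z$ be a minimal invariant tree. For
every $\epsilon>0$ there is a finite subtree $K$ such that every segment of $Z$ disjoint from $K$
has diameter less than $\epsilon$.
\end{theorem}
\begin{proof}
If not, each $K_n$ misses a segment of diameter at least $\epsilon$. Passing to subsegments and to
a subsequence, we obtain the hypothesis of Lemma~\ref{lemma:magnify}. Let $\sigma$, $\zeta$,
$\beta_j$ and $\lambda_j$ be as in its conclusion.

By Proposition~\ref{proposition:adjacent} there are branches $B_0,\dots,B_q$ at $\zeta$ such that
$\sigma$ meets $B_0$ and $B_q$, and such that $B_{t-1}$ and $B_t$ are met by a horseshoe $I_t$ with
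$\zeta$ in its interior. Choose segments $J_t$ running from $\zeta$ into $B_t$, so short that
$J_{t-1}\cup J_t\subset I_t$ and $J_0\cup J_q\subset\sigma$. For large $j$ the path $\lambda_j$ is
very close to $\zeta$, and its endpoints miss all these segments. Hence
$$1=\lambda_j\cdot\sigma=\lambda_j\cdot(J_0\cup J_q)
=\sum_{t=1}^q\lambda_j\cdot(J_{t-1}\cup J_t).$$
So there is a $t$ with $\lambda_j\cdot(J_{t-1}\cup J_t)=1$ for infinitely many $j$.

Apply Lemma~\ref{lemma:barrier} to $I_t$. The curves $C$ and $C'$ both coincide with
$J_{t-1}\cup J_t$ near $\zeta$. So for infinitely many $j$ we have
$\beta_j\cdot C=\lambda_j\cdot C=1$, and likewise $\beta_j\cdot C'=1$. All these $\beta_j$ meet
$F$, which is impossible for an escaping sequence.
\end{proof}

\section{The universal circle}\label{section:circle}

With short hair in hand we can cut the sphere along $Z$ and pass to a limit. This gives
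Theorems~\ref{theorem:circle} and~\ref{theorem:half}.

\subsection{Cutting}

We may assume $K_1$ is not a point. Let $\epsilon_n$ be the supremum of the diameters of segments
disjoint from $K_n$, so that $\epsilon_n\to0$.

Finite trees in the sphere are tame. Cutting the sphere open along $K_n$ therefore produces a
closed disk $D_n$ and a finite-to-one map $q_n:D_n\to S^2_\infty$. The points of $\partial D_n$
over $x\in K_n$ are the {\em sectors} into which $K_n$ divides a neighborhood of $x$. Define
$d_n(u,u')$ to be the infimum of the diameters of the images under $q_n$ of paths from $u$ to $u'$.
This is a metric inducing the topology of $D_n$.

For $m\ge n$ there are three natural maps. The first is the retraction $K_m\to K_n$ which collapses
each component of $K_m-K_n$ to its point of attachment. The second is the $1$-Lipschitz map
$j_n:D_m\to D_n$ which glues up the extra cuts. The third is a monotone surjection
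$\rho_n:\partial D_m\to\partial D_n$ covering the retraction. If $q_m(u)\in K_n$ then
$\rho_n(u)=j_n(u)$, and otherwise $\rho_n(u)$ is the sector through which the segment from $q_m(u)$
arrives at $K_n$. That segment lifts to a path in $D_n$, so
\begin{equation}\label{equation:close}
d_n(j_n(u),\rho_n(u))\le\epsilon_n\quad\text{for all }u\in\partial D_m.
\end{equation}

Using the three kinds of maps in turn, define
$$T^+=\varprojlim K_n,\qquad T^-=\varprojlim D_n,\qquad \Su=\varprojlim\partial D_n.$$
An inverse limit of circles under monotone surjections is a circle \cite{Capel}, so $\Su$ is one.
The $K_n$ are cofinal among all finite subtrees, so $G$ acts on each of these compact metrizable
spaces, and it preserves the orientation of $\Su$. We regard $Z$ as the set of eventually constant
sequences in $T^+$.

There are equivariant maps
$$\Su\xrightarrow{\ \pi^\pm\ }T^\pm\xrightarrow{\ c^\pm\ }S^2_\infty$$
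defined in coordinates by
$$\pi^+(s)_n=q_n(s_n),\qquad \pi^-(s)_n=\lim_{m\to\infty}j_n(s_m),$$
$$c^+(x)=\lim_{n\to\infty}x_n,\qquad c^-(y)=q_n(y_n).$$
The limits are uniform by Theorem~\ref{theorem:short_hair} and \eqref{equation:close}, and for the
same reason they do not depend on the exhaustion of $Z$. So the maps are continuous, and
\begin{equation}\label{equation:limit}
d_n(\pi^-(s)_n,s_n)\le\epsilon_n.
\end{equation}
Both compositions are equal to the map $c(s)=\lim q_n(s_n)$.

\subsection{Classes}

Call the point preimages of $\pi^+$ the {\em positive classes}, and those of $\pi^-$ the
{\em negative classes}. Two disjoint subsets of a circle are {\em linked} if two points of one
separate two points of the other.

\begin{lemma}[Classes]\label{lemma:classes}
The maps $\pi^\pm$ are surjective, and have the following properties:
\begin{enumerate}
\item{distinct classes of the same sign are unlinked;}
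\item{the class of $x\in T^+$ has more than one point if and only if $x\in Z$;}
\item{a positive class and a negative class share at most one point; and}
\item{if $x\in Z$ and $c^-(y)=x$, then the classes of $x$ and $y$ meet.}
\end{enumerate}
\end{lemma}
\begin{proof}
A map from a compact space to an inverse limit is onto if each coordinate is onto. This is clear
for $\pi^+$. If $\pi^+(s)=z\in Z-K_n$ then $\pi^-(s)_n=z$. Since $Z-K_n$ is dense in $D_n$, the map
$\pi^-$ is onto as well.

(1) Let $s,s'$ lie in one class and $t,t'$ in another of the same sign, and suppose these pairs are
linked. For large $m$ their images in $\partial D_m$ are four distinct points, and are still
linked. For positive classes this is impossible, because the point preimages of the contour
$\partial D_m\to K_m$ of a planar tree are unlinked. Suppose then that the classes are those of
$y\ne y'$ in $T^-$, and choose $n$ with $y_n\ne y'_n$. By \eqref{equation:limit} there is a path in
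$D_m$ from $s_m$ to $s'_m$ that stays within $2\epsilon_m$ of $y_m$, and a path from $t_m$ to
$t'_m$ that stays within $2\epsilon_m$ of $y'_m$. For large $m$ their images in $D_n$ are disjoint.
But paths in a disk that join linked pairs of boundary points must intersect.

(2) and (3) Let $s\ne s'$ lie in the class of $x\in T^+$, and choose $n$ with $s_n\ne s'_n$. If
$x_m\notin K_n$ for some $m>n$, then $\rho_n$ would take all the sectors at $x_m$ to the same
sector. So $x_m=x_n$ for all $m>n$, and $x\in Z$. Moreover $j_n(s_m)=s_n$ and $j_n(s'_m)=s'_n$, so
$\pi^-(s)\ne\pi^-(s')$. Conversely, a point $x\in Z$ is interior to a segment, so $K_n$ has at
least two sectors at $x$ for large $n$. Each of them can be refined successively to a sector of
$K_m$ at $x$ for all $m>n$, and this gives two points in the class of $x$.

(4) For large $n$ the coordinate $y_n$ is a sector at $x$, and $\rho_n(y_m)=j_n(y_m)=y_n$. These
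sectors define a point of $\Su$ that lies in both classes.
\end{proof}

\begin{lemma}[Minimal action]\label{lemma:minimal_action}
Every orbit in $\Su$ is dense.
\end{lemma}
\begin{proof}
Otherwise let $U$ be a component of the complement of the closure of an orbit. Its stabilizer $H$
fixes an endpoint of $U$, hence a point of $S^2_\infty$, so the limit set of $H$ is finite. The set
$U$ contains the preimage of an interval in some $\partial D_n$. Refining sectors as above shows
that $c(U)$ contains an arc of $K_n$.

All but countably many points of $S^2_\infty$ are conical limit points of $G$, so $c(U)$ contains
one, say $\xi$, that is not a limit point of $H$. Thus there are $g_i\in G$ with
$g_i^{-1}o\to\xi$, such that $g_i\xi$ converges to one point and $g_i\eta$ converges to another for
every $\eta\ne\xi$. The diameters of the sets $c(g_iU)$ are then bounded below. The intervals
$g_iU$ are pairwise equal or disjoint, and $c$ is uniformly continuous, so infinitely many of them
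are equal. This makes $\xi$ a limit point of $H$, a contradiction.
\end{proof}

\subsection{The plane of linked pairs}

We now apply the hull-and-quotient construction of Frankel--Landry \cite{FL}. Identify $\Su$ with
the boundary of a closed Euclidean disk $\DD$.

\begin{lemma}[Hulls fill]
The convex hulls of the classes of either sign partition $\DD$, and $\pi^\pm$ extends to a
continuous map $\hat\pi^\pm:\DD\to T^\pm$ whose point preimages are these hulls.
\end{lemma}
\begin{proof}
The hulls are disjoint by Lemma~\ref{lemma:classes}~(1). Let $X$ be their union. Each point of a
hull is a convex combination of three points of its class. Taking limits shows that $X$ is compact
and that the natural map $X\to T^\pm$ is continuous. The point preimages are convex, so by the
Vietoris--Begle theorem $\check H^1(X)\cong\check H^1(T^\pm)$. The latter group vanishes, since
$T^\pm$ is an inverse limit of trees or of disks. By Alexander duality $X$ does not separate the
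plane. As it contains $\partial\DD$, it is all of $\DD$.
\end{proof}

Let $Q\subset T^+\times T^-$ be the image of $(\hat\pi^+,\hat\pi^-)$. It consists of the pairs
whose classes meet or are linked, so it is $G$-invariant. Define equivariant continuous maps
$e^\pm:Q\to S^2_\infty$ by $e^+(x,y)=c^+(x)$ and $e^-(x,y)=c^-(y)$.

\begin{proposition}[Plane]\label{proposition:plane}
The space $Q$ is a closed disk with boundary $\Su$. Its interior $P$ consists of the pairs whose
classes are disjoint and linked, and is exactly the set on which $e^+\ne e^-$. Furthermore
$e^+(P)=Z$.
\end{proposition}
\begin{proof}
The point preimages of $\DD\to Q$ are compact and convex, and by Lemma~\ref{lemma:classes}~(3) each
meets $\Su$ at most once. Place $\DD$ in a sphere and collapse these sets. By Moore's theorem
\cite{Moore} the quotient is a sphere, and $\Su$ embeds in it. One side of this Jordan curve is the
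exterior of $\DD$. So $Q$ is the closure of the other side, and is a closed disk.

On $\Su$ we have $e^+=e^-=c$. If $(x,y)\in P$, the two classes are disjoint and linked, so each has
more than one point. By parts (2) and (4) of Lemma~\ref{lemma:classes} we get $x\in Z$ and
$c^-(y)\ne x$.

Finally, let $z\in Z$. For each branch $B$ at $z$, the points of $T^+$ whose coordinates eventually
lie in $B$ form an open set, and these open sets partition $T^+-z$. So the projection of the
connected space $P$ to $T^+$ is a convex subset of $Z$. It is nonempty and invariant, hence equal
to $Z$.
\end{proof}

We define the other half of the zipper to be $Z^-=e^-(P)$. It is nonempty, path-connected and
invariant.

\begin{lemma}[Closing a loop]\label{lemma:loop}
For every $\eta\in Z^-$ the set $Z\cup\{\eta\}$ contains a Jordan curve.
\end{lemma}
\begin{proof}
There are distinct points $s,s'$ in one negative class with $c(s)=c(s')=\eta$. By
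Lemma~\ref{lemma:classes}~(3) their images $x,x'$ in $T^+$ are distinct. Once $x_n\ne x'_n$, the
segments $[x_n,x'_n]$ increase with $n$. Their union is an embedded interval in $Z$, and by
Theorem~\ref{theorem:short_hair} it converges to $\eta$ at both ends. So this interval together
with $\eta$ contains a Jordan curve.
\end{proof}

\subsection{Main Theorems}

Recall from \cite{CL1} that a {\em P-zipper} is a pair of subsets of $S^2_\infty$ which are the
images of path-connected $G$-spaces $Y^\pm$ under continuous equivariant maps, in such a way that
the image of a path in $Y^+$ never crosses the image of a path in $Y^-$. Two paths that can be made
disjoint by arbitrarily small perturbations do not cross.

\begin{theorem}[Universal circle]\label{theorem:circle}
Let $M$ be a hyperbolic 3-manifold of finite volume, and let $Z$ be a minimal invariant tree. Then
$Z$ canonically determines
\begin{enumerate}
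\item{a circle $\Su$ with a faithful, minimal, orientation-preserving action of $G$;}
\item{two nonempty invariant laminations $\Lambda^\pm$ with no leaf in common;}
\item{a continuous equivariant surjection $c:\Su\to S^2_\infty$ which identifies the endpoints of
each leaf, and takes the set of endpoints of $\Lambda^+$ onto $Z$; and}
\item{an invariant path-connected set $Z^-$ such that $(Z,Z^-)$ is a P-zipper.}
\end{enumerate}
\end{theorem}
\begin{proof}
The image of $c$ is closed and invariant, so $c$ is surjective, and consequently the action on
$\Su$ is faithful. It is minimal by Lemma~\ref{lemma:minimal_action}.

Let $\Lambda^\pm$ be the closure of the set of sides of the hulls of the positive, respectively
negative, classes. These are invariant laminations by Lemma~\ref{lemma:classes}~(1), and they are
nonempty because $P$ is. The endpoints of each leaf lie in one class of the corresponding sign. The
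remaining assertions in (2) and (3) now follow from Lemma~\ref{lemma:classes}~(2) and~(3).

For (4), let $Y^+$ be $Z$ with the weak topology determined by the $K_n$, and let $Y^-=P$. A path
in $Y^+$ lies in some $K_n$. The image of a path in $Y^-$ lifts to $T^-$ and hence to $D_n$, where
it can be pushed off the boundary. So an arbitrarily small perturbation makes it disjoint from
$K_n$.
\end{proof}

\begin{theorem}[Half zipper]\label{theorem:half}
Let $M$ be a closed hyperbolic 3-manifold, and let $W\subset S^2_\infty$ be nonempty,
path-connected and $G$-invariant. Then $W$ is half of a zipper if and only if it contains no Jordan
curve. In that case there is a smallest choice for the other half.
\end{theorem}
\begin{proof}
A nonempty invariant connected set is dense, so it meets every Jordan curve. This proves that the
condition is necessary.

Suppose that $W$ contains no Jordan curve. By Example~\ref{example:no_loops} and
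Lemma~\ref{lemma:minimal} it contains a minimal invariant tree $Z$. By Lemma~\ref{lemma:loop} no
point of $Z^-$ lies in $W$, so $(W,Z^-)$ is a zipper. If $(W,W')$ is any zipper and $\eta\in Z^-$,
then $W'$ meets the Jordan curve in $Z\cup\{\eta\}$, and it can only do so at $\eta$. Hence
$Z^-\subset W'$.
\end{proof}

\begin{remark}
It follows that to get a zipper, it is enough to have two disjoint nonempty invariant sets of which
one is path-connected and the other is merely connected. One cannot weaken both hypotheses in this
way. For every $M$, a transfinite induction divides the orbits in $S^2_\infty$ into two sets that
each meet every uncountable closed set, and such sets are connected. But the fundamental group of
the Weeks manifold has no faithful action on a circle \cite{CD}.
\end{remark}

\section{Quasigeodesic flows}\label{section:flows}

In this last section $M$ is closed. Flows are continuous actions of $\R$, and pseudo-Anosov is
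meant in the topological sense.

\subsection{Flows from trees}

Each point of $P$ determines an oriented geodesic in $\HH^3$. Following the construction for
CaTherine wheels in \cite{CL2}, we assemble these geodesics into a 3-manifold. In our setting
different points of $P$ may determine the same geodesic, so expansivity needs a separate argument.

\begin{theorem}[Flows from trees]\label{theorem:flow}
Let $M$ be a closed hyperbolic 3-manifold, and let $Z$ be a minimal invariant tree. There is a
quasigeodesic pseudo-Anosov flow on $M$ whose lifted orbits have $Z$ as their set of forward
endpoints and $Z^-$ as their set of backward endpoints. It has perfect fits if and only if $Z$
contains a Jordan curve.
\end{theorem}
\begin{proof}
Let $\tilde N$ be the set of pairs $(p,z)\in P\times\HH^3$ with $z$ on the geodesic from $e^-(p)$
to $e^+(p)$. It is homeomorphic to $P\times\R\cong\R^3$, and moving $z$ at unit speed defines a
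flow on it that commutes with $G$. The endpoints of the geodesics meeting a compact subset of
$\HH^3$ are a definite distance apart. By Proposition~\ref{proposition:plane} the corresponding
points of $P$ lie in a compact set. So the projection $\tilde N\to\HH^3$ is proper, and $G$ acts
freely, properly and cocompactly on $\tilde N$.

The quotient $N$ is a closed irreducible 3-manifold, and the induced map $N\to M$ is a homotopy
equivalence. By Gabai--Meyerhoff--Thurston \cite{GMT} it is homotopic to a homeomorphism, which we
use to carry the flow to $M$. The lift of the homeomorphism is a bounded distance from the
projection $\tilde N\to\HH^3$. So the flow is quasigeodesic, its orbit space is $P$, and its
endpoint maps are $e^\pm$. Their images are $Z$ and $Z^-$.

A nonsingular expansive flow on a closed 3-manifold is pseudo-Anosov \cite{IM,Paternain}. To prove
expansivity, give $\tilde N$ an invariant length metric. Suppose that the orbit $u(t)$ over
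$p=(x,y)$ stays within $\delta$ of a continuous reparameterization of the orbit over $p'=(x',y')$.
Since each orbit projects isometrically to a geodesic, it suffices to show that $p=p'$ when
$\delta$ is smaller than a uniform constant. The two oriented geodesics coincide, so
$e^\pm(p)=e^\pm(p')$. As $x$ and $x'$ lie in $Z$, this already gives $x=x'$.

Choose $g_t\in G$ taking $u(t)$ into a fixed compact set, on which $d(e^+,e^-)\ge2\kappa>0$, say.
The space $T^-$ is a continuous image of a circle, so it is uniformly locally connected. For small
$\delta$ the points $g_ty$ and $g_ty'$ therefore lie in a continuum whose image under $c^-$ has
diameter less than $\kappa$. Let $A_t$ be the image of this continuum under $g_t^{-1}$. It contains
$y$ and $y'$, and $g_tc^-(A_t)$ avoids the ball of radius $\kappa$ about $g_te^+(p)$. As
$t\to-\infty$, the image under $g_t^{-1}$ of the complement of this ball shrinks to $e^-(p)$. So a
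Hausdorff limit of the $A_t$ is a continuum which contains $y$ and $y'$ and lies in one fiber of
$c^-$. Each fiber is an inverse limit of finite sets, so is totally disconnected. Hence $y=y'$.

Lastly, a quasigeodesic flow has perfect fits exactly when the images of its endpoint maps
intersect \cite[\S~3.2]{CL1}. If $Z$ meets $Z^-$ then it contains a Jordan curve by
Lemma~\ref{lemma:loop}. If $Z$ contains a Jordan curve then the dense connected set $Z^-$ meets it.
\end{proof}

\begin{corollary}
A closed hyperbolic 3-manifold admits a pseudo-Anosov flow without perfect fits if and only if its
sphere at infinity contains a nonempty invariant path-connected set with no Jordan curve.
\end{corollary}
\begin{proof}
Such a set contains a minimal invariant tree, and Theorem~\ref{theorem:flow} applies. Conversely,
such a flow is quasigeodesic \cite{Fenley}, and its endpoint sets form a zipper \cite{CL1}.
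\end{proof}

\subsection{General P-zippers}\label{subsection:general}

For the P-zippers $(Z,Z^-)$ of Theorem~\ref{theorem:circle} we have obtained the circle, the
sphere-filling curve and the flow predicted in \cite{CL1}. For a general P-zipper one can at best
expect a tree that maps to the sphere with identifications. The difficulty then lies in
Lemma~\ref{lemma:barrier}: infinitely many escaping segments might slip through the curve $C$ at
the single point $k^-$. We have not been able to exclude this.

\begin{question}
Let $G$ act minimally on a topological $\R$-tree, with an equivariant map to $S^2_\infty$ that is
nonconstant on every segment and is a limit of embeddings on every finite subtree. Suppose the map
is not surjective. Must the tree have short hair?
\end{question}

\begin{thebibliography}{99}

\bibitem{BF} M. Bestvina and M. Feighn, {\em Stable actions of groups on real trees},
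Invent. Math. {\bf 121} (1995), 287--321.

\bibitem{Bowditch} B. Bowditch, {\em The Cannon--Thurston map for punctured-surface groups},
Math. Z. {\bf 255} (2007), 35--76.

\bibitem{CD} D. Calegari and N. Dunfield, {\em Laminations and groups of homeomorphisms of the
circle}, Invent. Math. {\bf 152} (2003), 149--204.

\bibitem{CG} D. Calegari and E. Gwynne, {\em CaTherine wheels from trees and Liouville quantum
gravity}, arXiv:2604.17170.

\bibitem{CL1} D. Calegari and I. Loukidou, {\em Zippers}, arXiv:2411.15610.

\bibitem{CL2} D. Calegari and I. Loukidou, {\em CaTherine wheels}, arXiv:2604.24619.

\bibitem{Capel} C. Capel, {\em Inverse limit spaces}, Duke Math. J. {\bf 21} (1954), 233--245.

\bibitem{DM} B. Duchesne and N. Monod, {\em Group actions on dendrites and curves},
arXiv:1609.00303.

\bibitem{Fenley} S. Fenley, {\em Ideal boundaries of pseudo-Anosov flows and uniform convergence
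groups with connections and applications to large scale geometry}, Geom. Topol. {\bf 16} (2012),
1--110.

\bibitem{FL} S. Frankel and M. Landry, {\em From quasigeodesic to pseudo-Anosov flows},
arXiv:2510.02217.

\bibitem{GMT} D. Gabai, G. R. Meyerhoff and N. Thurston, {\em Homotopy hyperbolic 3-manifolds are
hyperbolic}, Ann. of Math. {\bf 157} (2003), 335--431.

\bibitem{Guirardel} V. Guirardel, {\em Limit groups and groups acting freely on $\R^n$-trees},
Geom. Topol. {\bf 8} (2004), 1427--1470.

\bibitem{IM} T. Inaba and S. Matsumoto, {\em Nonsingular expansive flows on 3-manifolds and
foliations with circle prong singularities}, Japan. J. Math. {\bf 16} (1990), 329--340.

\bibitem{Kim} K. Kim, {\em Eclipses on zippers}, arXiv:2604.21792.

\bibitem{Levitt} G. Levitt, {\em Non-nesting actions on real trees}, Bull. London Math. Soc.
{\bf 30} (1998), 46--54.

\bibitem{MM} D. Malicet and E. Militon, {\em Random actions of homeomorphisms of Cantor sets
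embedded in a line and Tits alternative}, arXiv:2304.08070.

\bibitem{MSS} J. Manning, S. Schleimer and H. Segerman, {\em From veering triangulations to
convergence actions and back again}, arXiv:2609.14598.

\bibitem{MZ} M. Misiurewicz and K. Ziemian, {\em Horseshoes and entropy for piecewise continuous
piecewise monotone maps}, in From phase transitions to chaos, World Scientific, 1992.

\bibitem{Moore} R. L. Moore, {\em Concerning upper semi-continuous collections of continua},
Trans. Amer. Math. Soc. {\bf 27} (1925), 416--428.

\bibitem{MS} J. Morgan and P. Shalen, {\em Degenerations of hyperbolic structures, III: Actions of
3-manifold groups on trees and Thurston's compactness theorem}, Ann. of Math. {\bf 127} (1988),
457--519.

\bibitem{Paternain} M. Paternain, {\em Expansive flows and the fundamental group},
Bol. Soc. Brasil. Mat. {\bf 24} (1993), 179--199.

\bibitem{Wagon} S. Wagon, {\em The Banach--Tarski paradox}, Cambridge University Press, 1985.

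\end{thebibliography}

\end{document}
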